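\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Characterization of Harmonic Maps into Singular Spaces by Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
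We prove that a continuous map from a Riemannian manifold to a metric space with curvature bounded above is harmonic if and only if it pulls convex functions back to subharmonic functions. This extends Ishihara's theorem to all such targets, with no assumption on their dimension or local compactness and no a-priori bound on the energy. We obtain the same characterization for the harmonic map heat flow into a Hadamard space. We then apply the result to homogenization, to compositions, and to a mean-value criterion for harmonicity.
\end{abstract}

\section{Introduction}

Harmonic maps into singular spaces were introduced by Gromov and Schoen \cite{GS92}, and a general theory was built by Korevaar and Schoen \cite{KS93} and by Jost \cite{Jos94}. In this paper the target $N$ is a metric space with curvature bounded above in the sense of Alexandrov. Such a space has no coordinates in which to write an equation, so a harmonic map is defined as a local minimizer of energy. The corresponding heat flow is defined as a gradient flow \cite{May98}; see \cite{LSSW26,ZZ26} for recent work on its regularity.

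For a smooth target there is a second description, which mentions neither the energy nor the derivative of the map. Ishihara \cite{Ish79} showed in 1979 that
\begin{equation}\label{ishihara}
u \text{ is harmonic}\iff \phi\circ u \text{ is subharmonic for each locally defined convex } \phi .
\end{equation}
Its probabilistic counterpart is Darling's description of martingales on a manifold as the processes that convex functions turn into submartingales \cite{Dar82,Eme89}. In both forms, the criterion replaces a nonlinear system by a family of linear scalar inequalities.

\medskip

Both sides of \eqref{ishihara} make sense when $N$ is singular, and it is a basic question whether they still agree. The implication from left to right is a standard tool; see \cite{Che95,EF01,Fug05} for nonpositive curvature and \cite{LS20} for a general upper bound. To our knowledge, the converse has been available only for targets on which enough convex functions can be written down by hand. These are smooth manifolds \cite{Ish79,EF01}, trees \cite{DDW00,FW01,Pic05} and, in the martingale formulation, certain Euclidean domains with boundary \cite{ACNR25}. Christiansen and Sturm \cite{CS08} give a criterion of Darling's type in Hadamard spaces. It assumes more, namely that there is a quadratic variation and that squared distances remain submartingales when it is subtracted.

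The obstacle is a shortage of test functions. Ishihara uses normal coordinates to produce a convex function with a prescribed gradient and an almost vanishing Hessian. In a singular space the obvious convex functions are the distances to points, and these do not suffice (Remark \ref{rmk:main}). Distances to convex hulls are hard to control, since the closed convex hull of three points need not even be compact \cite{Goo26,Lyt26}.

\subsection{Our results}

We prove \eqref{ishihara} for every target with curvature bounded above (Theorem \ref{main}). The map is only assumed to be continuous, and the finiteness of its energy is part of the conclusion. We also prove a parabolic version for Hadamard targets (Theorem \ref{flow}). The domain is a smooth manifold throughout; we do not treat singular domains.

The method is taken from Jackson and \v Zitkovi\'c \cite{JZ20}, who characterized the solutions of quadratic backward stochastic differential equations by local test functions. They bound a non-quadratic function of the gradient variable by a quadratic one which is almost exact at a prescribed value. This gives a test function that is valid on a small set and almost sharp at one prescribed jet, and they let the jet range over the values taken by the process.

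We carry this out in the ``coordinates'' $D=(d(\cdot,z_1),\dots,d(\cdot,z_m))$, where the non-quadratic function is the squared sup-norm on $\R^m$. If a quadratic form $Q$ lies below it, then, in nonpositive curvature,
\[
 d^2(\cdot,z)-Q\big(D-D(p)\big)+\eps\textstyle\sum_j D_j
\]
is convex near $p$. An \emph{indefinite} $Q$ can be chosen to recover almost the whole energy density of $u$ at a given point. This gives the sharp inequality $\Delta d^2(u,z)\ge 2e(u)$ for every $z$.

To pass from this inequality to minimality we double the variables, as Kruzhkov did for conservation laws \cite{Kru70}, and use quadrilateral comparison. The pairing of quadrilateral comparison with an inequality of this type is familiar from \cite{KS93,CS08}.

As in \cite{JZ20}, the characterization yields a closure theorem. Uniform limits of harmonic maps are harmonic even when the metric of the domain oscillates (Theorem \ref{closure}).

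\subsection{Organization of the paper.}
Section 2 sets up the definitions, states the two characterizations and proves them. Section 3 contains the applications.

\subsection{Notation and conventions.}
$(M,g)$ is a smooth $n$-dimensional Riemannian manifold without boundary, $\Delta$ is its Laplacian, $I$ is an open interval, and $\sL=\Delta-\partial_t$. Gradients are always spatial. Integrals are taken against $\vol$ or $dt\,\vol$ unless we say otherwise. A continuous function $U$ is \textbf{subharmonic} if $\Delta U\ge0$, and \textbf{subcaloric} if $\sL U\geq 0$, in the sense of distributions.

If $U_1,\dots,U_m$ are subcaloric, then $\mu_j=\sL U_j$ are nonnegative Radon measures and $\nabla U_j\in L^2_\loc$ by Caccioppoli's inequality. For $U=(U_1,\dots,U_m)$ and $F\in C^2(\R^m)$ we have the usual chain rule, obtained by mollifying in $t$:
\begin{equation}\label{chain}
 \sL F(U)=\sum_j\partial_jF(U)\,\mu_j+\sum_{j,k}\partial_{jk}F(U)\,\langle\nabla U_j,\nabla U_k\rangle .
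\end{equation}
The density of the absolutely continuous part of a measure $\mu$ is written $\dot\mu$.

Geodesics have constant speed, and a \textbf{Hadamard space} is a complete $\CAT(0)$ space. Finally, $\sQ_m$ is the set of quadratic forms $Q$ on $\R^m$, of any signature, such that $Q(\xi)\le|\xi|_\infty^2$ for all $\xi$.

\section{A characterization of harmonic maps}

\subsection{Basic assumptions.}

\begin{assumption}\label{ass}
Each point of the metric space $(N,d)$ is the center of a closed ball which is a complete $\CAT(\kappa_0)$ space for some $\kappa_0\in\R$.
\end{assumption}

Most of the work takes place in a \textbf{model space} $(Y,d)$, which comes with a number $\kappa$ and a second metric $\rho$. There are two kinds:
\begin{itemize}
\item $\kappa=0$, $Y$ is a Hadamard space, and $\rho=d$;
\item $\kappa=1$, $Y$ is a complete $\CAT(1)$ space of diameter at most $1$, and $\rho=2\sin(d/2)$.
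\end{itemize}
After multiplying $d$ by a constant, all small closed balls about a given point of $N$ are model spaces with $\kappa=1$. Such a rescaling affects none of the notions below.

We use three standard properties of model spaces. First, $d(\cdot,z)$ is convex for each $z\in Y$. Second, for a unit-speed geodesic $\gamma$, the function $k=\rho^2(\gamma,z)$ satisfies
\begin{equation}\label{hess}
 k''\ \ge\ 2-\kappa k\ \ge\ 1
\end{equation}
in the sense of distributions. Both follow from triangle comparison. Third, any four points satisfy Reshetnyak's inequality
\begin{equation}\label{quad}
 \rho^2(p,q')+\rho^2(p',q)\le\rho^2(p,p')+\rho^2(q,q')+2\rho(p,q)\rho(p',q').
\end{equation}
For $\kappa=0$ see \cite[\S2.1]{KS93}. For $\kappa=1$, the metric $\rho$ is that of the unit sphere in the Euclidean cone over $Y$, and this cone is $\CAT(0)$ \cite[Theorem II.3.14]{BH99}.

\medskip

A measurable map $u$ from an open subset of $M$ to a metric space is \textbf{Sobolev} if there is a sequence $(z_j)$, whose closure contains the range of $u$, such that
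\[
 U_j:=d(u,z_j)\in W^{1,2}_\loc \quad\text{and}\quad \sup_j|\nabla U_j|\in L^2_\loc .
\]
The formula $|u_*v|=\sup_j|dU_j(v)|$ then defines a seminorm on almost every tangent space. The \textbf{energy density} $e(u)$ is $n$ times the mean of $|u_*v|^2$ over the unit vectors $v$. Up to normalization, these are the Sobolev maps and the energy of Korevaar and Schoen; see \cite{KS93,Res04}.

In a chart, for a constant vector $v$,
\begin{equation}\label{dq}
 \tau^{-1}d\big(u(\cdot+\tau v),u\big)\to|u_*v|\quad\text{in } L^2_\loc \text{ as }\tau\downarrow0 .
\end{equation}
Indeed, $d(u(x'),u(x))=\sup_j|U_j(x')-U_j(x)|$. So the quotient is at most the mean of $|u_*v|$ over the segment, and at least the absolute difference quotient of each $U_j$. By \eqref{dq}, the seminorm does not depend on $(z_j)$, and Lipschitz images of Sobolev maps are Sobolev.

In a model space, \eqref{dq} also holds with $\rho$ in place of $d$. Applying \eqref{quad} to the images of the vertices of small parallelograms, we get
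\[
 |u_*(v+v')|^2+|u_*(v-v')|^2\le2|u_*v|^2+2|u_*v'|^2\quad\text{a.e.}
\]
The substitution $(v,v')\mapsto(v+v',v-v')$ gives the reverse inequality. Hence $\pi^u(v)=|u_*v|^2$ is a quadratic form at almost every point, and $e(u)=\sum_{i,j}g^{ij}\pi^u_{ij}$ is its trace.

\begin{defn}[Harmonic maps]\label{def:harm}
A continuous Sobolev map $u:M\to N$ is \textbf{harmonic} if each $x_0\in M$ has an open neighborhood $\Omega$, and $u(\Omega)$ has an open neighborhood $V$, such that
\[ \int_K e(u)\le\int_K e(w) \]
for every compact $K\subset\Omega$ and every Sobolev map $w:\Omega\to V$ which equals $u$ outside $K$.
\end{defn}

\subsection{The notion of an Ishihara map.}

A \textbf{test function} is a locally Lipschitz function $\phi$ on an open set $\dom\phi\subseteq N$ which is convex along every geodesic contained in $\dom\phi$.

\begin{defn}
A continuous map $u:M\to N$ is an \textbf{Ishihara map} if $\phi\circ u$ is subharmonic on $u^{-1}(\dom\phi)$ for each test function $\phi$. A continuous map $u:I\times M\to N$ is an \textbf{Ishihara flow} if $\phi\circ u$ is subcaloric on $u^{-1}(\dom\phi)$ for each test function $\phi$.
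\end{defn}

In probabilistic terms, an Ishihara map is one that sends Brownian motion, started at any point, to a martingale in Darling's sense.

\begin{rmk}\label{rmk:global}
If $N$ is a Hadamard space, it is enough to use Lipschitz convex functions defined on all of $N$. Indeed, let a test function $\phi$ be Lipschitz on the open ball $B_{3r}(p)$, with $|\phi|\le C$ there, and set
\[ \ell=\tfrac{3C}{r}\big(d(\cdot,p)-r\big)-C. \]
The function equal to $\max(\phi,\ell)$ on $B_{3r}(p)$ and to $\ell$ elsewhere coincides with $\ell$ outside $B_{2r}(p)$. It is therefore Lipschitz and convex, and it equals $\phi$ on $B_r(p)$.
\end{rmk}

\subsection{The main results}

\begin{thm}[Main]\label{main}
Under Assumption \ref{ass}, a continuous map $u:M\to N$ is harmonic if and only if it is an Ishihara map.
\end{thm}

For the parabolic statement, write $u_t=u(t,\cdot)$ and $E(w)=\int_M e(w)$, with $E(w)=\infty$ if $w$ is not Sobolev.

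\begin{thm}\label{flow}
Let $M$ be compact and let $N$ be a Hadamard space. A continuous map $u:I\times M\to N$ is an Ishihara flow if and only if $t\mapsto E(u_t)$ is locally integrable and
\begin{equation}\label{evi}
 \frac{d}{dt}\int_M d^2(u_t,w)+E(u_t)\le E(w)
\end{equation}
in the sense of distributions on $I$, for every Sobolev map $w:M\to N$.
\end{thm}

\begin{rmk}\label{rmk:main}\
\begin{enumerate}
\item Inequality \eqref{evi} is the evolution variational inequality for $\frac12E$, which defines the harmonic map heat flow \cite{May98,LSSW26}. Its solutions are determined by their initial values, so the same is true of Ishihara flows.

\item The new implications are those that start from the Ishihara property. The references for the opposite direction work in slightly different settings, so we include a short proof of it as well.

\item Distance functions alone do not detect harmonicity. Let $N$ be the closed unit ball of $\R^3$ and let $u(x)=(x,|x|^2/8)$ for small $x\in\R^2$. Both singular values of $du$ are at least $1$, and $|\Delta u|=\frac12$. Hence, for each $z\in N$,
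\[ \Delta|u-z|\ge|u-z|^{-1}-\tfrac12\ge0\quad\text{on }\{u\ne z\}. \]
All the functions $|u-z|$ are therefore subharmonic, but $u$ is not harmonic.
\end{enumerate}
\end{rmk}

\subsection{Proofs of Theorems \ref{main} and \ref{flow}.}

We fix a model space $Y$ and an open set $\Omega\subseteq M$, and begin with two lemmas that produce test functions. The first is a variant of Finsler's lemma \cite{Fin37}. It plays the role of the quadratic majorization lemma in \cite{JZ20}.

\begin{lem}\label{lem:form}
Let $S$ be a subspace of $\R^m$ and let $q$ be a quadratic form on $S$ with $q(\xi)<|\xi|_\infty^2$ for all $\xi\in S\setminus\{0\}$. Then $q$ is the restriction of some $Q\in\sQ_m$.
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $S$, and set
\[ Q_C(\xi)=q(P\xi)-C|\xi-P\xi|^2 . \]
The compact sets $\{\xi:|\xi|=1,\ Q_C(\xi)\ge|\xi|_\infty^2\}$ decrease as $C$ grows. A point common to all of them would lie in $S$, which the hypothesis forbids. So one of them is empty, and the corresponding $Q_C$ belongs to $\sQ_m$.
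\end{proof}

\begin{lem}\label{lem:test}
Let $p,z,z_1,\dots,z_m\in Y$, $Q\in\sQ_m$ and $0<\eps<1$. Set
\begin{gather*}
 \psi=\rho^2(\cdot,z),\qquad D=\big(d(\cdot,z_j)\big)_{j\le m},\qquad \lambda=2-\kappa\psi(p)-\eps,\\
 F(\xi)=-\tfrac\lambda2\,Q\big(\xi-D(p)\big)+\eps\textstyle\sum_j\xi_j .
\end{gather*}
There is an open neighborhood $V$ of $p$ on which
\begin{equation}\label{nbhd}
 |\kappa\psi-\kappa\psi(p)|\le\eps\quad\text{and}\quad 0\le\partial_jF(D)\le2\eps\ \text{ for all } j\le m,
\end{equation}
and $\psi+F(D)$ is a test function on $V$.
\end{lem}

\begin{proof}
We have $\partial_jF(D(p))=\eps$, so \eqref{nbhd} holds near $p$ by continuity. Note also that $\lambda>0$.

Let $\gamma$ be a unit-speed geodesic in $V$. Put $\xi=D(\gamma(s))$ and $\xi^\pm=D(\gamma(s\pm\tau))$. The components of $D$ are convex and $1$-Lipschitz. Hence $\xi^++\xi^--2\xi$ has nonnegative components, and $Q(\xi^\pm-\xi)\le\tau^2$. Since $F$ is quadratic,
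\begin{align*}
 F(\xi^+)+F(\xi^-)-2F(\xi)
 &=\nabla F(\xi)\cdot(\xi^++\xi^--2\xi)-\tfrac\lambda2\big(Q(\xi^+-\xi)+Q(\xi^--\xi)\big)\\
 &\ge-\lambda\tau^2 .
\end{align*}
Thus $(F\circ D\circ\gamma)''\ge-\lambda$. On the other hand, $(\psi\circ\gamma)''\ge\lambda$ by \eqref{hess} and \eqref{nbhd}.
\end{proof}

The next proposition is the main step. It shows that an Ishihara flow inherits the strong convexity in \eqref{hess} with no loss in the constant.

\begin{prop}\label{prop:var}
Let $u:I\times\Omega\to Y$ be an Ishihara flow. Then $u_t$ is Sobolev for almost every $t$, $e(u)\in L^1_\loc(I\times\Omega)$, and for each $z\in Y$,
\begin{equation}\label{var}
 \sL\rho^2(u,z)\ge\big(2-\kappa\rho^2(u,z)\big)\,e(u).
\end{equation}
\end{prop}

\begin{proof}
Fix $z$ and a sequence $(z_j)$ that is dense in the range of $u$. Set $\psi=\rho^2(\cdot,z)$ and $U_j=d(u,z_j)$. Both $\psi$ and $d(\cdot,z_j)$ are test functions, so
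\[ \nu=\sL\psi(u)\quad\text{and}\quad\mu_j=\sL U_j \]
are nonnegative Radon measures, and $\nabla U_j\in L^2_\loc$. For $Q\in\sQ_m$, write
\[ \Tr Q=\sum_{i=1}^nQ\big(dU_1(v_i),\dots,dU_m(v_i)\big), \]
where $v_1,\dots,v_n$ is any orthonormal basis of the tangent space.

\smallskip
\emph{Step 1: a fixed form.} Fix $Q\in\sQ_m$ and $\eps\in(0,1)$. For $p\in Y$, take $V$, $\lambda$ and $F$ from Lemma \ref{lem:test}, and let $U=(U_1,\dots,U_m)$. The Ishihara property and \eqref{chain} give
\[
 0\le\sL\big(\psi(u)+F(U)\big)=\nu+\sum_{j\le m}\partial_jF(U)\,\mu_j-\lambda\Tr Q\quad\text{on }u^{-1}(V).
\]
We pass to absolutely continuous parts and use \eqref{nbhd}. Almost everywhere on $u^{-1}(V)$,
\[
 \dot\nu\ \ge\ \big(2-\kappa\psi(u)\big)\Tr Q-2\eps\Big(|\Tr Q|+\sum_{j\le m}\dot\mu_j\Big).
\]
This inequality no longer involves $p$. Countably many of the open sets $u^{-1}(V)$ cover $I\times\Omega$, so it holds almost everywhere. Letting $\eps\to0$ along a sequence, we obtain
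\begin{equation}\label{trace}
 \dot\nu\ \ge\ \big(2-\kappa\psi(u)\big)\Tr Q\quad\text{a.e.}
\end{equation}
Each $\sQ_m$ is separable, and $\Tr Q$ is continuous in $Q$. So, outside a single null set, \eqref{trace} holds for all $m$ and all $Q\in\sQ_m$.

\smallskip
\emph{Step 2: finite energy.} The choice $Q(\xi)=\xi_j^2$ gives $|\nabla U_j|^2\le\dot\nu$ for every $j$. As $\dot\nu\in L^1_\loc$, the map $u_t$ is Sobolev for almost every $t$, and $e(u)\in L^1_\loc$.

\smallskip
\emph{Step 3: a form adapted to the point.} Fix a point $(t,x)$ outside the null set of Step 1 at which $\pi^u$ is a quadratic form, and fix $\theta\in(0,1)$. Define
\[ A_m:T_xM\to\R^m,\qquad A_mv=\big(dU_1(v),\dots,dU_m(v)\big). \]
By definition, $|A_mv|^2_\infty$ increases to $\pi^u(v)$, and both vanish on $\ker\pi^u$. Dini's theorem on the unit sphere of $T_xM/\ker\pi^u$ gives an $m$ such that
\[ |A_mv|_\infty^2>\theta\,\pi^u(v)\quad\text{whenever }\pi^u(v)\neq0 . \]
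In particular $\ker A_m=\ker\pi^u$. So $q(A_mv)=\theta\pi^u(v)$ defines a quadratic form on the range of $A_m$, and Lemma \ref{lem:form} extends it to some $Q\in\sQ_m$.

For this $Q$ we have $\Tr Q=\theta e(u)$ at $(t,x)$. We insert it in \eqref{trace} and let $\theta\uparrow1$ to get
\[ \dot\nu\ge\big(2-\kappa\psi(u)\big)e(u)\quad\text{a.e.} \]
The singular part of $\nu$ is nonnegative, so \eqref{var} follows.
\end{proof}

We now replace the point $z$ in \eqref{var} by a map.

\begin{prop}\label{prop:double}
Let $u:I\times\Omega\to Y$ be an Ishihara flow, let $w:\Omega\to Y$ be Sobolev, and set $f=\rho(u,w)$. There is a time-dependent vector field $X$ on $\Omega$, with $|X|\le2f\,e(u)^{1/2}$, such that
\begin{equation}\label{double}
 \int\zeta\Big[(1-\kappa f^2)\,e(u)+|\nabla f|^2-e(w)\Big]\le\int\Big[f^2\,\partial_t\zeta-\langle X,\nabla\zeta\rangle\Big]
\end{equation}
for all nonnegative $\zeta\in C_c^\infty(I\times\Omega)$.
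\end{prop}

\begin{proof}
By Proposition \ref{prop:var}, the limit \eqref{dq} holds for $u$ in $L^2_\loc$ of space-time, with $t$ as a parameter.

\smallskip
\emph{Step 1: the vector field.} Let $X^z=\nabla\rho^2(u,z)$. Inequality \eqref{quad}, with the points relabeled, says that the function $\rho^2(\cdot,z)-\rho^2(\cdot,z')$ is $2\rho(z,z')$-Lipschitz. Therefore, almost everywhere,
\begin{equation}\label{Xz}
 |X^z-X^{z'}|\le2\rho(z,z')\,e(u)^{1/2}\quad\text{and}\quad|X^z|\le2\rho(u,z)\,e(u)^{1/2}.
\end{equation}
We fix versions of $X^z$ for $z$ in a countable dense subset of the range of $w$, and extend them in $z$ by continuity. Then \eqref{Xz} holds for all $z,z'$ in that range, outside a single null set. Set $X(t,x)=X^{w(x)}(t,x)$.

This definition does not use coordinates, and \eqref{double} is linear in $\zeta$. By a partition of unity, we may assume from now on that $\Omega$ is a chart.

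\smallskip
\emph{Step 2: the mixed derivative.} Define
\[
 h(t,x,y)=\rho\big(u(t,x),w(y)\big),\qquad H=h^2,\qquad \bar\partial_i=\partial_{x_i}+\partial_{y_i}.
\]
By \eqref{dq} and the triangle inequality, the derivatives of $h$ in $x$ and $y$ belong to $L^2_\loc$. Fix a vector $v$, put $x'=x+\tau v$ and $y'=y+\tau v$, and suppress $t$. By \eqref{quad},
\begin{multline*}
 H(x',y)+H(x,y')-H(x,y)-H(x',y')\\
 \le\rho^2\big(u(x),u(x')\big)+\rho^2\big(w(y),w(y')\big)-\big(h(x',y')-h(x,y)\big)^2 .
\end{multline*}
We divide by $\tau^2$ and let $\tau\downarrow0$. The left side converges in the sense of distributions and the right side in $L^1_\loc$. It follows that the distributions
\[
 S_{ij}=\partial_{x_i}\partial_{y_j}H+\pi^u_{ij}(t,x)+\pi^w_{ij}(y)-\bar\partial_ih\,\bar\partial_jh
\]
satisfy $\sum_{i,j}S_{ij}v^iv^j\ge0$ for every constant $v$. Their mollifications have this property pointwise. Hence
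\begin{equation}\label{psd}
 \textstyle\sum_{i,j}\langle S_{ij},\varphi^{ij}\rangle\ge0
\end{equation}
for every smooth, compactly supported field $(\varphi^{ij})$ of symmetric nonnegative matrices.

\smallskip
\emph{Step 3: doubling the variables.} Let $\omega=\omega_\eps(x-y)$ be a standard mollifier with $\eps$ small, and let $\iint$ denote integration against $dt\,\vol(dx)\,dy$. We apply \eqref{var} with $z=w(y)$ and the test function $\zeta\omega$, and integrate in $y$:
\begin{equation}\label{tested}
 \iint\zeta\omega\,(2-\kappa H)\,e(u)\le\iint\omega\Big[H\partial_t\zeta-\langle\nabla_xH,\nabla\zeta\rangle\Big]+R,
\end{equation}
where
\[ R=-\iint\zeta\sum_{i,j} g^{ij}(x)\,\partial_{x_i}H\,\partial_{x_j}\omega . \]
We have $\partial_{x_j}\omega=-\partial_{y_j}\omega$, and $\zeta$ and $g$ do not depend on $y$. An integration by parts in $y$ therefore gives
\[
 R=-\sum_{i,j}\big\langle\partial_{x_i}\partial_{y_j}H,\varphi^{ij}\big\rangle,
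 \quad\text{where }\varphi^{ij}=\zeta\,\omega\sqrt{\det g(x)}\,g^{ij}(x).
\]
Set $f_\eps=\int h\omega\,dy$, so that $\partial_if_\eps=\int\bar\partial_ih\,\omega\,dy$. By \eqref{psd} and Jensen's inequality,
\begin{equation}\label{Rbound}
 R\le\int\zeta\,e(u)+\iint\zeta\omega\sum_{i,j}g^{ij}(x)\pi^w_{ij}(y)-\int\zeta\,|\nabla f_\eps|^2 .
\end{equation}

Now let $\eps\to0$. By \eqref{dq} and the triangle inequality, $\int\rho^2(w(x),w(y))\,\omega\,dy\to0$ in $L^1_\loc$. This has three consequences.
\begin{itemize}
\item $\int H\omega\,dy\to f^2$ in $L^1_\loc$, and the convergence is bounded if $\kappa=1$.
\item $\int\nabla_xH\,\omega\,dy\to X$ in $L^1_\loc$, by \eqref{Xz} and the Cauchy--Schwarz inequality.
\item $f_\eps\to f$ in $L^2_\loc$. By \eqref{dq}, the gradients $\nabla f_\eps$ are bounded in $L^2_\loc$. So they converge weakly, and $\liminf\int\zeta|\nabla f_\eps|^2\ge\int\zeta|\nabla f|^2$.
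\end{itemize}
The middle term in \eqref{Rbound} tends to $\int\zeta e(w)$. Combining \eqref{tested} and \eqref{Rbound} and passing to the limit yields \eqref{double}.
\end{proof}

The last lemma is needed only for the implications that end in the Ishihara property. Deforming a map in the direction in which a convex function decreases is a known device; see, e.g., \cite{LS20}.

Let $\phi:Y\to\R$ be convex and $L$-Lipschitz with respect to $\rho$. For $a\ge0$, let $J_ap$ be the minimizer of $2a\phi+\rho^2(p,\cdot)$. It exists and is unique by \eqref{hess} and completeness. Comparing it with $p$ shows that $\rho(p,J_ap)\le2aL$.

\begin{lem}\label{lem:prox}
Let $u:\Omega\to Y$ be Sobolev, let $\eta\in C_c^\infty(\Omega)$ be nonnegative, and set $w_s=J_{s\eta}u$. For small $s>0$, and for all $s>0$ if $\kappa=0$, the map $w_s$ is Sobolev and
\[
 \int\big(e(w_s)-e(u)\big)\le2s\int\phi(w_s)\,\Delta\eta+C\kappa s^2,
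\]
where $C$ does not depend on $s$.
\end{lem}

\begin{proof}
Let $P=J_ap$ and $z\ne P$, and let $\gamma:[0,\ell]\to Y$ be the unit-speed geodesic from $P$ to $z$. Put $k=\rho^2(p,\gamma)$. The minimality of $P$ and the convexity of $\phi$ give
\[ k'(0+)\ge-2a\big(\phi(z)-\phi(P)\big)/\ell . \]
We compare $k$ with the solution of $k''=2-\kappa k$ that has the same initial data. By \eqref{hess},
\[
 \rho^2(p,z)\ge\rho^2(p,P)+\big(1-\tfrac\kappa2\rho^2(p,P)\big)\rho^2(P,z)-2a\sigma\big(\phi(z)-\phi(P)\big),
\]
where $\sigma=1$ if $\kappa=0$ and $\sigma=\sin\ell/\ell$ if $\kappa=1$. This is trivially true for $z=P$, with $\sigma=1$.

Take $z=P':=J_{a'}p'$, and add the inequality obtained by exchanging the primed and unprimed points. By \eqref{quad},
\[
 \rho^2(p,P')+\rho^2(p',P)\le\rho^2(p,p')+\rho^2(P,P')+\rho^2(p,P)+\rho^2(p',P').
\]
Together these give
\begin{equation}\label{prox}
 \big(1-2\kappa L^2(a^2+a'^2)\big)\rho^2(P,P')\le\rho^2(p,p')-2\sigma(a-a')\big(\phi(P)-\phi(P')\big).
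\end{equation}
As long as the first factor is at least $\frac12$, this implies
\[ \rho(P,P')\le2\rho(p,p')+4L|a-a'| . \]
So $w_s$ is Sobolev, and $e(w_s)\le C(1+e(u))$ uniformly for small $s$.

Finally, apply \eqref{prox} to the values of $(u,s\eta)$ at $x$ and $x+\tau v$, divide by $\tau^2$, use \eqref{dq}, and take the trace. The result is
\[
 (1-4\kappa L^2s^2\eta^2)\,e(w_s)\le e(u)-2s\langle\nabla\eta,\nabla\phi(w_s)\rangle .
\]
An integration by parts completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u$ is an Ishihara map, and let $x_0\in M$. After rescaling $d$, a closed ball $Y$ about $u(x_0)$ is a model space with $\kappa=1$. Let $V$ be its interior and $\Omega=u^{-1}(V)$. Viewed as a time-independent map into $Y$, the restriction of $u$ to $\Omega$ is an Ishihara flow. By Proposition \ref{prop:var}, it is Sobolev.

Let $w:\Omega\to V$ be Sobolev and equal to $u$ outside a compact set $K\subset\Omega$. Outside $K$ we have $f=0$, $X=0$ and $e(w)=e(u)$. We use \eqref{double} with $\zeta=\chi(t)\eta(x)$, where $\eta=1$ near $K$. This gives
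\begin{equation}\label{gap}
 \int_K\big(e(w)-e(u)\big)\ \ge\ \int\big(|\nabla f|^2-f^2e(u)\big).
\end{equation}

It remains to see that the right side is nonnegative. The function $c=2-\rho^2(u,u(x_0))$ takes values in $[1,2]$, and $-\Delta c\ge c\,e(u)$ by \eqref{var}. We may test this inequality against $f^2/c$, which is a bounded, nonnegative, compactly supported $W^{1,2}$ function. We obtain
\[
 \int f^2e(u)\le\int\Big(\frac{2f}{c}\langle\nabla c,\nabla f\rangle-\frac{f^2}{c^2}|\nabla c|^2\Big)\le\int|\nabla f|^2 .
\]
By \eqref{gap}, $u$ is harmonic.

Conversely, suppose that $u$ is harmonic. Let $\phi$ be a test function with $u(x_0)\in\dom\phi$, and let $\Omega$ and $V$ be as in Definition \ref{def:harm}. Choose a model ball $Y\subseteq V\cap\dom\phi$ about $u(x_0)$ on which $\phi$ is Lipschitz, and shrink $\Omega$ so that $u(\Omega)\subseteq Y$.

The maps $w_s$ of Lemma \ref{lem:prox} are admissible competitors, so $2\int\phi(w_s)\Delta\eta\ge-Cs$. As $s\to0$, they converge uniformly to $u$. Hence $\int\phi(u)\Delta\eta\ge0$ for all nonnegative $\eta\in C_c^\infty(\Omega)$.
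\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Here $Y=N$, $\kappa=0$ and $\Omega=M$. If $u$ is an Ishihara flow, then $E(u_t)$ is locally integrable by Proposition \ref{prop:var}. Inequality \eqref{evi} follows from \eqref{double} by taking $\zeta$ independent of $x$.

Conversely, assume \eqref{evi}. By Remark \ref{rmk:global}, we need only consider an $L$-Lipschitz convex function $\phi$ on $N$. Set
\[ G_a(p)=\min_z\big(2a\phi(z)+d^2(p,z)\big). \]
Then $|G_a-2a\phi|\le a^2L^2$, and
\[ G_a(p')-G_a(p)\le d^2(p',J_ap)-d^2(p,J_ap). \]

Fix $s>0$ and a nonnegative $\eta\in C^\infty(M)$, and let $\Phi_s(t)=\int_MG_{s\eta}(u_t)$. For $t$ with $E(u_t)<\infty$, we integrate \eqref{evi} over $[t,t+\tau]$ with $w=J_{s\eta}u_t$. By Lemma \ref{lem:prox},
\[
 \Phi_s(t+\tau)-\Phi_s(t)\le\tau E(u_t)-\int_t^{t+\tau}E(u_r)\,dr+2s\tau\int_M\phi(J_{s\eta}u_t)\,\Delta\eta .
\]
Multiply by $\chi(t)/\tau$, where $\chi\in C_c^\infty(I)$ is nonnegative, integrate in $t$, and let $\tau\to0$. The two energy terms cancel in the limit, because $E(u_t)$ is locally integrable. Dividing by $2s$ and letting $s\to0$, we arrive at
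\[ \int\phi(u)\,(\partial_t+\Delta)(\chi\eta)\ge0 . \]
A distribution which is nonnegative on all such products $\chi\eta$ is nonnegative, so $\phi(u)$ is subcaloric.
\end{proof}

\section{Applications}

Theorem \ref{main} turns statements about subharmonic functions into statements about harmonic maps. All targets in this section satisfy Assumption \ref{ass}.

\subsection{Stability of harmonic maps}

Let $g_k$ and $g$ be smooth metrics on $M$. We say that $g_k\to g$ \textbf{in the sense of Dirichlet problems} if the following holds. For every closed coordinate ball $B$ and all smooth data on $\partial B$, the $g_k$-harmonic extensions converge in $L^2(B)$ to the $g$-harmonic extension.

This is the case when $g_k\to g$ locally uniformly. It is also the case when the matrices $\sqrt{\det g_k}\,g_k^{-1}$ are uniformly elliptic and $G$-converge to $\sqrt{\det g}\,g^{-1}$, as happens in periodic homogenization \cite{JKO94}.

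\begin{thm}\label{closure}
Suppose that $g_k\to g$ in the sense of Dirichlet problems, that $u_k:M\to N$ is harmonic for $g_k$, and that $u_k\to u$ locally uniformly. Then $u$ is harmonic for $g$.
\end{thm}

\begin{proof}
Let $\phi$ be a test function and let $B\subset u^{-1}(\dom\phi)$ be a closed coordinate ball. For large $k$, the function $\phi\circ u_k$ is defined and $g_k$-subharmonic near $B$, and it converges to $\phi\circ u$ uniformly on $B$.

Take smooth boundary data strictly above $\phi\circ u$ on $\partial B$, and let $h_k$ and $h$ be its harmonic extensions. The maximum principle gives $\phi\circ u_k\le h_k$ for large $k$, so $\phi\circ u\le h$. Thus $\phi\circ u$ is $g$-subharmonic, and Theorem \ref{main} applies.
\end{proof}

In particular, the homogenized problem for maps is the one given by the scalar theory, whatever the target.

\subsection{Compositions and mean values}

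\begin{cor}\label{cor:comp}\
\begin{enumerate}
\item If $u:M\to N$ is harmonic and $A:N\to N'$ is a locally Lipschitz map which sends geodesics to geodesics, then $A\circ u$ is harmonic.
\item If $u:M\to N$ is harmonic and $P:M'\to M$ is a harmonic morphism, then $u\circ P$ is harmonic.
\item A continuous map $M_1\times M_2\to N$ which is harmonic in each variable separately is harmonic.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we check the Ishihara property. For 1, $\phi\circ A$ is a test function whenever $\phi$ is. For 2, harmonic morphisms pull subharmonic functions back to subharmonic functions \cite{Fug78}. For 3, a continuous function which is subharmonic in each variable is subharmonic.
\end{proof}

By the first statement, two locally bi-Lipschitz equivalent metrics with the same parametrized geodesics have the same harmonic maps, provided that both satisfy Assumption \ref{ass}.

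We close with a criterion of Blaschke--Privalov type. It applies to any averaging rule that satisfies Jensen's inequality, and in particular to the usual barycenter \cite[Theorem 6.2]{Stu03}.

\begin{cor}
Let $N$ be a Hadamard space and let $u:M\to N$ be continuous. For $x\in M$ and small $r>0$, let $\beta_r(x)\in N$ satisfy
\[ \phi(\beta_r(x))\le\frac1{\vol B_r(x)}\int_{B_r(x)}\phi\circ u \]
for every Lipschitz convex $\phi:N\to\R$. If
\[ \liminf_{r\to0}\,r^{-2}d\big(u(x),\beta_r(x)\big)=0\quad\text{for every }x\in M, \]
then $u$ is harmonic.
\end{cor}

\begin{proof}
Let $\phi$ be Lipschitz and convex, and let a smooth function $\chi$ touch $\phi\circ u$ from above at $x$. Along a sequence $r\to0$,
\[
 \chi(x)\le\phi(\beta_r(x))+o(r^2)\le\frac1{\vol B_r(x)}\int_{B_r(x)}\chi+o(r^2)=\chi(x)+\frac{r^2\Delta\chi(x)}{2(n+2)}+o(r^2).
\]
Hence $\Delta\chi(x)\ge0$. So $\phi\circ u$ is a viscosity subsolution of Laplace's equation, and is therefore subharmonic. Remark \ref{rmk:global} and Theorem \ref{main} finish the proof.
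\end{proof}

\begin{thebibliography}{LSSW26}
\small

\bibitem[ACNR25]{ACNR25} M.~Arnaudon, J.-F.~Chassagneux, S.~Nadtochiy and A.~Richou, \emph{Martingales on a Euclidean manifold with a boundary and reflected BSDEs in non-convex domains}, arXiv:2512.13200.

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Che95]{Che95} J.~Chen, \emph{On energy minimizing mappings between and into singular spaces}, Duke Math. J. 79 (1995).

\bibitem[CS08]{CS08} T.~Christiansen and K.-T.~Sturm, \emph{Expectations and martingales in metric spaces}, Stochastics 80 (2008).

\bibitem[Dar82]{Dar82} R.~W.~R.~Darling, \emph{Martingales in manifolds: definition, examples, and behaviour under maps}, Lecture Notes in Math. 921, Springer, 1982.

\bibitem[DDW00]{DDW00} G.~Daskalopoulos, S.~Dostoglou and R.~Wentworth, \emph{On the Morgan--Shalen compactification of the $SL(2,\mathbb C)$ character varieties of surface groups}, Duke Math. J. 101 (2000).

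\bibitem[EF01]{EF01} J.~Eells and B.~Fuglede, \emph{Harmonic maps between Riemannian polyhedra}, Cambridge University Press, 2001.

\bibitem[\'Eme89]{Eme89} M.~\'Emery, \emph{Stochastic calculus in manifolds}, Springer, 1989.

\bibitem[FW01]{FW01} B.~Farb and M.~Wolf, \emph{Harmonic splittings of surfaces}, Topology 40 (2001).

\bibitem[Fin37]{Fin37} P.~Finsler, \emph{\"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen}, Comment. Math. Helv. 9 (1936/37).

\bibitem[Fug78]{Fug78} B.~Fuglede, \emph{Harmonic morphisms between Riemannian manifolds}, Ann. Inst. Fourier 28 (1978).

\bibitem[Fug05]{Fug05} B.~Fuglede, \emph{The Dirichlet problem for harmonic maps from Riemannian polyhedra to spaces of upper bounded curvature}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[Goo26]{Goo26} A.~Goodwin, \emph{A finite set with noncompact closed convex hull in a Hadamard space}, arXiv:2609.06455.

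\bibitem[GS92]{GS92} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).

\bibitem[Ish79]{Ish79} T.~Ishihara, \emph{A mapping of Riemannian manifolds which preserves harmonic functions}, J. Math. Kyoto Univ. 19 (1979).

\bibitem[J\v Z20]{JZ20} J.~Jackson and G.~\v Zitkovi\'c, \emph{A characterization of solutions of quadratic BSDEs and a new approach to existence}, arXiv preprint, April 2020.

\bibitem[JKO94]{JKO94} V.~Jikov, S.~Kozlov and O.~Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

\bibitem[Jos94]{Jos94} J.~Jost, \emph{Equilibrium maps between metric spaces}, Calc. Var. Partial Differential Equations 2 (1994).

\bibitem[KS93]{KS93} N.~Korevaar and R.~Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).

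\bibitem[Kru70]{Kru70} S.~N.~Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Mat. Sb. 81 (1970).

\bibitem[LSSW26]{LSSW26} F.-H.~Lin, A.~Segatti, Y.~Sire and C.~Wang, \emph{Heat flow of harmonic maps into $\CAT(0)$-spaces}, arXiv:2601.18046.

\bibitem[Lyt26]{Lyt26} A.~Lytchak, \emph{Non-compact convex hulls in $\CAT(0)$ spaces revisited}, arXiv:2609.12189.

\bibitem[LS20]{LS20} A.~Lytchak and S.~Stadler, \emph{Improvements of upper curvature bounds}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[May98]{May98} U.~Mayer, \emph{Gradient flows on nonpositively curved metric spaces and harmonic maps}, Comm. Anal. Geom. 6 (1998).

\bibitem[Pic05]{Pic05} J.~Picard, \emph{Stochastic calculus and martingales on trees}, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005).

\bibitem[Res04]{Res04} Yu.~G.~Reshetnyak, \emph{Sobolev-type classes of functions with values in a metric space}, I and II, Siberian Math. J. 38 (1997) and 45 (2004).

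\bibitem[Stu03]{Stu03} K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338, Amer. Math. Soc., 2003.

\bibitem[ZZ26]{ZZ26} H.-C.~Zhang and X.-P.~Zhu, \emph{Lipschitz regularity of harmonic map heat flows into $\CAT(0)$ spaces}, arXiv:2601.20579.

\end{thebibliography}

\end{document}
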